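# The price of consistency in truthful scheduling and two-facility location

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Lu asked for the optimal consistency–robustness tradeoff in truthful scheduling with predictions. They also asked whether two-facility location admits sublinear consistency with bounded robustness.

For scheduling on $n$ unrelated machines, we prove that every deterministic truthful $C$-consistent mechanism has robustness at least $1+(n-1)/(C-1)$. This improves the best known bound by a factor of up to $\Theta(n)$ and determines the whole tradeoff within a factor of 2. We also improve the best polynomial-time mechanism, from $4$-consistent to $3$-consistent at robustness $2n-2$.

For two facilities the answer is no. The optimal consistency is exactly $n/4$ for even $n\ge6$, with an explicit correction for odd $n$. Finally, we give an asymptotically optimal path auction.

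## 1. Previous and new results

All mechanisms are deterministic. A mechanism receives a prediction of the agents' private data and must be truthful for every fixed prediction. It is *$C$-consistent* if its approximation ratio is at most $C$ when the prediction is correct. It is *$R$-robust* if its ratio is always at most $R$. For positive data, the *error* $\eta\ge1$ is the largest factor by which a predicted entry differs from the true one.

### 1.1 Scheduling

There are $n\ge2$ machines and $m$ jobs. Machine $i$ privately knows its processing times $p_{ij}>0$, and its utility is its payment minus its load. The objective is the makespan. Unless $m$ is specified, guarantees must hold for every $m$.

The following results are known.

- Without predictions, the optimal ratio is $n$ (Nisan and Ronen [NR]; Christodoulou, Koutsoupias and Kovács [CKK23]).
- Xu and Lu [XL] obtain ratio $O(\min\{\gamma\eta^2,\,n^3/\gamma^2\})$ for $\gamma\in[1,n]$.
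- Balkanski, Gkatzelis and Tan [BGT] obtain $(C,R)=(6,2n)$ in polynomial time. They show that $C=1$ forces $R=\infty$.
- Cole, Gupta and Jangir [CGJ] obtain $R=2n+n/(C-2)$ for $C>2$, using only $O(m+n)$ predicted values.
- Chan, Lin and Wang [CLW] obtain $R$ of roughly $n+2n/(C-2)$ in polynomial time, including the points $(4,2n-2)$ and $(3,3n-2)$.

Let $R^*(n,C)$ be the infimum robustness of $C$-consistent mechanisms, with no limit on running time. The best known bounds, from [CLW], are
$$\max\Big\{n,\ 1+\frac1{C-1}\Big\}\ \le\ R^*(n,C)\ \le\ \max\Big\{n,\ n-1+\frac{n-1}{C-1}\Big\}.\tag{1}$$
They show that the upper bound is optimal among mechanisms that allocate each job independently by fixed weights. For general mechanisms the gap is large: at $C=1+1/n$, the two sides are $\Theta(n)$ and $\Theta(n^2)$. Our main result reduces this gap to a factor of 2.

**Theorem 1.** Let $K\ge2$ be an integer and let $m=n+K+K^2+\dots+K^{n-1}$. Suppose a truthful mechanism for $n$ machines and $m$ jobs is $C$-consistent and $R$-robust, with $R<\infty$. Then $C>1$ and
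$$R\ \ge\ \Big(1-\frac1K\Big)\Big(1+\frac{n-1}{C-1}\Big).$$

Letting $K\to\infty$ and using the bound $n$ from (1) gives
$$R^*(n,C)\ \ge\ \max\Big\{n,\ 1+\frac{n-1}{C-1}\Big\}.$$
This strictly improves (1) whenever $n\ge3$ and $1<C<2$. For all $n$ and $C>1$, it matches the upper bound within a factor $\min\{2,C\}$, and also within an additive $n-2$. Thus $R^*(n,1+\varepsilon)=\Theta(n+n/\varepsilon)$, and the leading constant is sharp as $\varepsilon\to0$.

We also improve the polynomial-time upper bounds.

**Theorem 2.** Let $R\ge n$ and $\tau\ge1$ be rational, and put $C=2+\frac{n-1}{R-n+1}$. There is a polynomial-time truthful mechanism whose ratio is at most $C\eta^2$ when $\eta^2\le\tau$, and is always at most
$$\min\{\,C\eta^2+R,\ \ 1+\tau(R-1)\,\}.$$

With $\tau=1$, the robustness is $n-1+\frac{n-1}{C-2}$ for $2<C\le n+1$. This is smaller than the polynomial-time bounds of [CGJ] and [CLW], and includes the point $(3,2n-2)$.

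With $R=2n-2$ and $\tau=n/\gamma$, the mechanism is $3$-consistent and has ratio at most
$$\min\{(3+2\gamma)\eta^2,\ 2n^2/\gamma\},$$
because $\eta^2>\tau$ implies $R<2\gamma\eta^2$. This replaces $n^3/\gamma^2$ by $n^2/\gamma$ in the theorem of Xu and Lu.

### 1.2 Two facilities on a line

Here $n$ agents report locations in $\mathbb R$, and the mechanism opens two facilities without using money. An agent's cost is her distance to the nearer facility. The objective is the total cost.

Xu and Lu give a $(1+n/2)$-consistent, $(2n-1)$-robust mechanism. Fotakis and Tzamos [FT] note that the underlying rule is in fact $(n-1)$-approximate, and prove that no truthful mechanism beats $n-2$ in the worst case.

Xu and Lu ask whether consistency $o(n)$ is possible with bounded robustness. Walsh [W] gives positive answers for other objectives. To our knowledge, the question for total cost was open. Define
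$$c_n=1+\frac{\lfloor (n-4)^2/4\rfloor}{n-4}=\begin{cases}n/4,&n\text{ even},\\[2pt] n/4-\frac1{4(n-4)},&n\text{ odd}.\end{cases}$$

**Theorem 3.** Let $n\ge6$. Every truthful mechanism with finite robustness has consistency at least $c_n$. There is a truthful mechanism that is $c_n$-consistent and $(n+4)$-robust.

### 1.3 Path auctions

We use the model of [XL]. The graph consists of at least two parallel $s$–$t$ paths with $n$ edges in total, and each edge has a private positive cost. The *frugality ratio* is the total payment divided by the cost of the second cheapest path.

For $1\le\gamma\le n^{1/3}$, Xu and Lu obtain ratio $\gamma(1+\eta)$ if $\eta\le\gamma$, and $n^2/\gamma$ otherwise. They prove a lower bound of $\Omega(\eta^2)$ for $\eta=O(\sqrt n)$. A single mechanism matches this lower bound over the whole range.

**Theorem 4.** For every $\varepsilon>0$ there is a truthful mechanism with frugality ratio at most $(1+\varepsilon)\min\{\eta^2,\ n/\varepsilon\}$.

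## 2. The scheduling lower bound: proof of Theorem 1

We use truthfulness only through *weak monotonicity* [NR]. Suppose machine $i$ alone changes its report from $p_i$ to $p_i'$, and its allocation vector changes from $x_i$ to $x_i'$. Adding the two incentive constraints gives
$$\sum_j (p'_{ij}-p_{ij})(x'_{ij}-x_{ij})\le0.\tag{2}$$

Our instance is a star with parallel jobs and private jobs, of the kind used in [CKK21, CKK23]. The difficulty is that a change by one machine may rearrange the jobs of all the others. We therefore preserve only one fact: some job that still matters is on a leaf. Each leaf's jobs have their own scale, so that in the end a single job dominates.

Fix $\rho>0$ with $(C-1)\rho<n-1$. We prove that
$$R\ge(1-1/K)(1+\rho).\tag{3}$$
Taking the supremum over such $\rho$ proves the theorem. In particular, if $C=1$ then $\rho$ is arbitrary, contradicting $R<\infty$.

### The prediction

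Call machine $0$ the *root* and machines $1,\dots,n-1$ the *leaves*. Leaf $i$ has a class $E_i$ of $K^i$ jobs, each of *size* $s_j=K^{-i}$. Every class thus has total size $1$. Let $E=\bigcup_iE_i$. In addition, each machine $i$, including the root, has a *private job* $q_i$.

Choose $H>Rm(\rho+1)$. Choose any $\delta>0$ small enough that
$$2\delta<\min\{1,\rho\}\,K^{-(n-1)}\qquad\text{and}\qquad C(\rho+\delta)<\rho+n-1.\tag{4}$$
The prediction $\hat p$ is as follows.

- A job $j\in E_i$ costs $s_j$ on the root and $\rho s_j$ on leaf $i$.
- Job $q_0$ costs $\rho$ on the root. For $i\ge1$, job $q_i$ costs $\delta$ on leaf $i$.
- All other entries equal $H$. We call these entries *forbidden*.

The prediction stays fixed from now on, and only the reports vary.

### Admissible instances

Consider a pair $(p,A)$, where $p$ is a positive cost matrix and $A\subseteq E$ is a set of *live* jobs. The pair is *admissible* if:

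1. every forbidden entry equals $H$;
2. every live $j\in E_i$ has $p_{0j}\in[s_j,\,s_j+\delta)$ and $p_{ij}\in(\rho s_j-\delta,\,\rho s_j]$;
3. every $j\in E_i\setminus A$ has $\min\{p_{0j},p_{ij}\}\le\delta$;
4. every $q_i$ costs at most $\rho+1$ on machine $i$.

An admissible instance has optimum at most $m(\rho+1)$. By robustness, the mechanism never uses a forbidden entry on it. So $q_i$ goes to machine $i$, and each job of $E_i$ goes to the root or to leaf $i$.

The intervals in condition 2 are half-open. We can therefore always strictly raise a live job's root cost, or strictly lower its leaf cost, while keeping that condition. We call such a change *slight*.

**Lemma 5.** Suppose two admissible instances differ only in the row of machine $i$. Among the jobs of $E$, suppose that $i$ lowers costs only on jobs it holds, and raises costs only on jobs it does not hold. Then each job whose cost changed is held by $i$ afterwards if and only if it was held by $i$ before.

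*Proof.* Private jobs do not move, so their terms in (2) vanish. Every other term is nonnegative by hypothesis. Hence every term is zero. ∎

### A minimal instance

Call an admissible pair *good* if its private jobs have their predicted costs and the mechanism assigns some live job to a leaf.

The pair $(\hat p,E)$ is good. Indeed, assigning each $E_i$ to leaf $i$ gives makespan $\rho+\delta$. If the mechanism gave all of $E$ to the root, the root's load would be $\rho+n-1$. By (4), this would violate consistency.

Choose a good pair $(p,A)$ with $|A|$ minimum.

**The root holds no live job.** Suppose it holds a live job $e$, and let $f$ be a live job on a leaf. Lower the root's cost for $e$ to $\delta$, and slightly raise its cost for $f$. The new matrix is admissible with live set $A\setminus\{e\}$. By Lemma 5 the root does not receive $f$, so $f$ stays on its leaf. The new pair is good, contradicting minimality.

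**No leaf holds two live jobs.** Suppose leaf $i$ holds distinct live jobs $e$ and $f$. Set its cost for $e$ to $\delta$, which is a decrease by (4), and slightly lower its cost for $f$. The new matrix is admissible with live set $A\setminus\{e\}$. By Lemma 5 the leaf keeps $f$, again contradicting minimality.

It follows that $A$ is nonempty, every live job is on its leaf, and each class contains at most one live job. Let $f\in E_i$ be the live job of largest size, and put $s=s_f$. The live sizes are distinct powers of $1/K$, so
$$\sum_{j\in A}s_j\le\frac{K}{K-1}\,s.\tag{5}$$

### The final instance

Make two more changes, both of which preserve admissibility.

1. The root sets the cost of $q_0$ to $\delta$ and slightly raises its cost for $f$.
2. Leaf $i$ sets the cost of $q_i$ to $s$ and slightly lowers its cost for $f$.

By Lemma 5, job $f$ is on leaf $i$ after each change. That leaf also holds $q_i$, so the mechanism's makespan is at least $(1+\rho)s-\delta$.

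Compare this with the following schedule. Live jobs go to the root, private jobs go to their owners, and every other job goes where it costs at most $\delta$. By (5), its makespan is at most $\frac K{K-1}s+m\delta$. Since $s\ge K^{-(n-1)}$,
$$R\ \ge\ \frac{1+\rho-\delta K^{n-1}}{\frac K{K-1}+m\delta K^{n-1}}.$$
This holds for every sufficiently small $\delta$. Letting $\delta\to0$ proves (3) and Theorem 1. ∎

**Remark.** A mechanism that ignores its prediction has $C=R$, and Theorem 1 then gives $(R-1)^2\ge n-1$. So the argument also gives an elementary proof of the bound $1+\sqrt{n-1}$ of [CKK21].

## 3. The polynomial-time mechanism: proof of Theorem 2

Machine weights derived from LP duality were used for this problem in [CGJ]. Favouring a target machine by a margin appears in [XL, BGT, CLW]. We use a linear program whose dual weights are all at least $1$ and sum to exactly $R$.

We need the rounding theorem of Shmoys and Tardos [ST], which builds on [LST]:

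> Given a fractional assignment $x$, one can find in polynomial time an assignment $a$ with $x_{a(j),j}>0$ for every job $j$. Each machine's load under $a$ is at most its load under $x$ plus the largest processing time in its support.

**Weights.** For $T>0$, let $P_T$ be the set of fractional assignments that use only pairs with $\hat p_{ij}\le T$. Write $L_i(x)=\sum_j\hat p_{ij}x_{ij}$.

Take the least $T$ for which some $x\in P_T$ has all loads at most $T$. It can be found by solving one linear program for each distinct entry of $\hat p$, and it satisfies $T\le\mathrm{OPT}(\hat p)$. Now solve
$$\min\ \sum_iL_i(x)+(R-n)z\qquad\text{subject to}\quad x\in P_T,\quad L_i(x)\le z\ \text{ for all }i.$$
The optimal value is at most $nT+(R-n)T=RT$. So an optimal solution $(x,z)$ satisfies $(R-n+1)L_i(x)\le RT$ for every $i$. Rounding $x$ gives an assignment $a$ with predicted makespan at most
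$$\frac{RT}{R-n+1}+T=CT.$$

By LP duality there are $\mu_i\ge0$ such that $(x,z)$ minimizes
$$\sum_i(1+\mu_i)L_i(x)+\Big(R-n-\sum_i\mu_i\Big)z$$
over $P_T\times\mathbb R$. The coefficient of $z$ must vanish. Thus the weights $\lambda_i=1+\mu_i$ satisfy $\lambda_i\ge1$ and $\sum_i\lambda_i=R$.

We claim that
$$\hat p_{a(j),j}\le\lambda_k\hat p_{kj}\qquad\text{for all }j,k.\tag{6}$$
If $\hat p_{kj}\le T$, then the minimality of $x$ and $x_{a(j),j}>0$ give $\lambda_{a(j)}\hat p_{a(j),j}\le\lambda_k\hat p_{kj}$. Otherwise $\hat p_{a(j),j}\le T<\hat p_{kj}$. Either way (6) follows, because all weights are at least $1$.

**The mechanism.** For job $j$, machine $a(j)$ has score $p_{a(j),j}$, and each other machine $k$ has score $\tau\lambda_kp_{kj}$. The lowest score wins. Ties go to $a(j)$ first, and then follow a fixed order. The winner is paid its threshold bid. Each job is allocated by a separate threshold auction, so the mechanism is truthful.

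**Jobs that go to their target.** On any machine, these jobs contribute at most
$$\eta CT\le\eta C\,\mathrm{OPT}(\hat p)\le C\eta^2\,\mathrm{OPT}(p).$$
By (6), $p_{a(j),j}\le\eta^2\lambda_kp_{kj}$ for all $k$. So if $\eta^2\le\tau$, every job goes to its target and the ratio is at most $C\eta^2$.

**Other jobs.** Suppose $j$ goes to $i\ne a(j)$. Every machine $k$ has score at most $\tau\lambda_kp_{kj}$, so $p_{ij}\le\lambda_ip_{ij}\le\lambda_kp_{kj}$. Take $k$ to be the machine that processes $j$ in an optimal schedule, and sum over these jobs. Their total cost is at most $\sum_k\lambda_k\mathrm{OPT}(p)=R\cdot\mathrm{OPT}(p)$. Hence the ratio is always at most $C\eta^2+R$.

**Robustness.** Every job $j$ won by machine $i$ satisfies $p_{ij}\le\tau\lambda_kp_{kj}$ for all $k$. Group these jobs by their machine $k$ in an optimal schedule. The group $k=i$ contributes at most $\mathrm{OPT}(p)$, and each other group contributes at most $\tau\lambda_k\mathrm{OPT}(p)$. So the ratio is at most $1+\tau(R-\lambda_i)\le1+\tau(R-1)$. ∎

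## 4. Two facilities: proof of Theorem 3

### 4.1 Lower bound

Call a mechanism without predictions *nice* if it is truthful and has a finite approximation ratio. We use two theorems of Fotakis and Tzamos [FT, Section 3].

- **(FT1)** A nice mechanism for $n\ge5$ agents either always opens facilities at the leftmost and rightmost reports, or has a *dictator*, an agent whose report always receives a facility.
- **(FT2)** A nice mechanism for three agents has an agent $j$ with the following property. Whenever the three reports are distinct and $j$ is not in the middle, the facilities are at the two extreme reports.

We also use the fact that agents who share a true location cannot gain by misreporting jointly [LSWZ]. This follows by changing their reports one at a time.

**Lemma 6.** A nice mechanism for $n\ge5$ agents never opens facilities $y_1,y_2$ with $\min_ix_i<y_1<y_2<\max_ix_i$.

*Proof.* Suppose it does. By (FT1) there is a dictator $d$, and by symmetry we may assume $x_d=y_1$. Let $k$ be a rightmost agent.

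Move the other $n-2$ agents to $y_2$, one at a time. After each move $y_2$ is still a facility, since otherwise the agent just moved would gain by reporting her old location. The point $y_1$ remains a facility because $d$ is a dictator.

Now treat $d$, the block of $n-2$ agents, and $k$ as three agents. The resulting mechanism is truthful, and its ratio is at most $n-2$ times the original ratio. So it is nice.

It does not choose the two extremes when $d$ is strictly in the middle. It also does not choose them at the profile just constructed, where the block is in the middle. This contradicts (FT2). ∎

Let $a=\lfloor(n-4)/2\rfloor$, $b=\lceil(n-4)/2\rceil$ and $H=4n^2$. Take the following profile as both the prediction and the truth.

| Location | $-b$ | $0$ | $H$ | $H+a$ |
|---|---|---|---|---|
| Number of agents | $1$ | $a+1$ | $b+1$ | $1$ |

Facilities at $0$ and $H$ cost $a+b$. Once this prediction is fixed, a mechanism with finite robustness is nice.

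Suppose its cost is below $ab+a+b$, which is less than $n^2$. Then one facility $y_1$ is within $n^2$ of $0$ and serves the left two locations. The other facility $y_2$ is within $n^2$ of $H$ and serves the right two.

By Lemma 6, either $y_1\le-b$ or $y_2\ge H+a$. The cost is then at least $(a+1)b+a$ or $(b+1)a+b$, respectively. Both equal $ab+a+b$, a contradiction. So the consistency is at least $1+ab/(a+b)=c_n$.

### 4.2 A family of truthful rules

We generalize the dictatorial rule of [LSWZ, FT] by giving the agents individual weights. Fix an agent $d$ and weights $v_i\ge1$, with $v_d=1$. Given the reports, put $z_i=x_i-x_d$ and
$$r=\max_iz_i,\qquad \ell=\max_i(-z_i),\qquad A=\max_i\frac{-z_i}{v_i},\qquad W=\{i:-z_i>v_ir\}.$$
The numbers $r,\ell,A$ are nonnegative, and $W=\emptyset$ exactly when $A\le r$. Open facilities at $x_d$ and $x_d+y$, where
$$y=\begin{cases}\max\{r,\,2A\},&W=\emptyset,\\[2pt] -\max\{\ell,\ 2r\min_{i\in W}v_i\},&W\ne\emptyset.\end{cases}$$

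**Lemma 7.** This rule is truthful and has ratio at most $\sum_{i\ne d}v_i$.

*Proof of truthfulness.* Agent $d$, and any agent located at $x_d$, has cost zero. Consider another agent $i$, and let $r_0,\ell_0,A_0$ be computed without her. She prefers the second facility to the dictator's only if it is on her side of $x_d$, at less than twice her distance from $x_d$.

Suppose her true relative position is $z>0$. Any report that produces $y>0$ gives $y\ge\max\{r_0,2A_0\}$.

- If the truthful report gives $W\ne\emptyset$, then $A_0>z$, so no report helps.
- Otherwise the truthful report gives $y=\max\{z,r_0,2A_0\}$. This is the point closest to $z$ that satisfies the bound.

Suppose her true relative position is $-z<0$. Let
$$q=\min\{2r_0v_k:\ k\ne i,\ -z_k>v_kr_0\},\qquad\text{with }\min\emptyset=\infty.$$
Every report gives $r\ge r_0$. So any report that produces $y<0$ gives
$$|y|\ge\max\{\ell_0,\ \min\{q,\,2r_0v_i\}\}.$$

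- If $z>v_ir_0$, the truthful report makes $|y|$ the maximum of this bound and $z$, which is best possible.
- If $z\le v_ir_0$, a helpful outcome needs $|y|<2z\le2r_0v_i$. This requires $q<2r_0v_i$ and $|y|\ge\max\{\ell_0,q\}$. The truthful report then gives $y=-\max\{z,\ell_0,q\}$, again best possible.

*Proof of the ratio.* Among any three agents, two share a facility in an optimal solution. So $\mathrm{OPT}$ is at least the smaller of the two gaps between them. In particular, $\min\{\ell,r\}\le\mathrm{OPT}$. We show that each agent $i$ has cost at most $v_i\,\mathrm{OPT}$.

Suppose $W=\emptyset$. Then $A\le\min\{\ell,r\}\le\mathrm{OPT}$, and an agent on the left has cost at most $-z_i\le v_iA$. An agent on the right lies in $[0,y]$. If $y=r$, her cost is $\min\{z_i,r-z_i\}\le\mathrm{OPT}$. Otherwise it is at most $y/2=A$.

Suppose $W\ne\emptyset$. Then $r<\ell$, so $r\le\mathrm{OPT}$, and an agent outside $W$ has cost at most $|z_i|\le v_ir$. An agent in $W$ lies in $[y,0]$. If $y=-\ell$, her cost is at most $\mathrm{OPT}$ by the three-agent bound. Otherwise it is at most $|y|/2\le v_ir$. ∎

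### 4.3 Choosing the parameters

Sort the predicted locations $\hat x_i$. An optimal solution splits them into a nonempty prefix $S_1$ and a nonempty suffix $S_2$, each served at a median. Let $O_1,O_2$ be the costs of the two parts. Put $O=O_1+O_2$ and $a_k=\max\{|S_k|-2,0\}$.

After reflecting the line if necessary, assume $a_2O_2\le a_1O_1$. Then
$$a_2O_2\le(c_n-1)\,O.\tag{7}$$
Indeed, if $a_1a_2=0$ the left side is zero. Otherwise $a_1+a_2=n-4$ and $a_2O_2\le\frac{a_1a_2}{a_1+a_2}O$.

Let $d$ be the agent in position $\lceil|S_1|/2\rceil$, the lower median of $S_1$. Set
$$v_i=\max\{1,\ 6(\hat x_d-\hat x_i)/O\},$$
or set all $v_i=1$ if $O=0$. These choices depend only on the prediction, so the mechanism is truthful by Lemma 7.

**Robustness.** The predicted distances to $\hat x_d$ of the agents on its left sum to at most $O$. So the weights that exceed $1$ sum to at most $6$, which gives $\sum_i(v_i-1)\le5$. By Lemma 7 the ratio is at most $n+4$.

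**Consistency.** Suppose the prediction is correct. If $O=0$, the cost is zero by Lemma 7. Otherwise $A\le O/6$, and the agents of $S_1$ have total cost at most $O_1$. There are two cases.

*Case $r\ge2A$.* The second facility is at a rightmost agent, who belongs to $S_2$. Each other agent of $S_2$ has cost at most the diameter of $S_2$, which is at most $O_2$. By (7), the total cost is at most $O+a_2O_2\le c_nO$.

*Case $r<2A$.* Since $A>0$, some agent is strictly left of $d$. Hence $|S_1|\ge3$ and $|S_2|\le n-3$. Each agent of $S_2$ has cost at most $A$: either $W\ne\emptyset$ and $0\le z_i\le r<A$, or $y=2A$ and $z_i\in[0,2A]$. So the total cost is at most $\big(1+\frac{n-3}6\big)O$.

This is at most $c_nO$ provided that $\frac{N+1}6\le\frac{\lfloor N^2/4\rfloor}{N}$ for $N=n-4\ge2$. For $N=2$ equality holds. For $N\ge3$, the right side is at least $\frac{(N+1)(N-1)}{4N}\ge\frac{N+1}6$. This completes the proof of Theorem 3. ∎

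## 5. Path auctions: proof of Theorem 4

In the spirit of the min-function mechanisms of Archer and Tardos [AT], we give each path a score and buy the path of lowest score. Let $\hat c$ be the predicted costs and $b$ the bids. For a path $L$ and an edge $e\in L$, define
$$w_e=\frac1{1+\varepsilon}\Big(\frac{\hat c_e}{\hat c(L)}+\frac{\varepsilon}{|L|}\Big),\qquad \sigma(L)=\max_{e\in L}\frac{b_e}{w_e}.$$
Ties follow a fixed order. The rule is monotone, so threshold payments make it truthful.

Let $\sigma_2$ be the second lowest score. A winning edge $e$ has threshold $w_e\sigma_2$. The weights on each path sum to $1$, so the total payment is $\sigma_2$.

For the true costs $c$ and every $e\in L$, the two terms of $w_e$ give
$$\frac{c_e}{w_e}\le(1+\varepsilon)\,\eta\,\hat c(L)\le(1+\varepsilon)\,\eta^2c(L)\qquad\text{and}\qquad\frac{c_e}{w_e}\le(1+\varepsilon)\,\frac n\varepsilon\,c(L).$$
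So $\sigma(L)\le(1+\varepsilon)\min\{\eta^2,n/\varepsilon\}\,c(L)$ for every path. Since $\sigma_2$ is at most the larger of the scores of the two cheapest paths, the theorem follows. ∎

## 6. What remains open

For $n\ge3$ we have determined $R^*(n,C)$ within a factor of 2, but not exactly: an additive gap of at most $n-2$ remains. The proof of Theorem 1 also uses exponentially many jobs, and we do not know whether polynomially many suffice.
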